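\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Class 0 Edge Bound\\ for Graph Pebbling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In graph pebbling, a \emph{move} trades two pebbles on a vertex for one pebble
on a neighbor. A connected $n$-vertex graph is \emph{Class 0} if $n$ pebbles,
however they are placed, always suffice to bring a pebble to any prescribed
vertex.

Cranston, Postle, Xue, and Yerger used discharging to prove that such a graph
has at least $\frac53n-\frac{11}3$ edges. We give a short, self-contained proof
of their theorem. It rests on one pebbling configuration and one degree count
around a small ball. By examining the case of equality, we also improve the
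bound to $\frac53n-\frac{10}3$, which the 5-cycle attains.
\end{abstract}

\section{Introduction}

The study of graph pebbling begins with Chung~\cite{chung}, who applied it to a
zero-sum problem in number theory. Throughout, $G$ is a connected simple graph
with $n$ vertices and $e(G)$ edges. A \emph{configuration} assigns a
nonnegative number of pebbles to each vertex. A \emph{move from $x$ to $y$},
where $xy$ is an edge, takes two pebbles off $x$ and adds one to $y$. A
configuration is \emph{$z$-unsolvable} if no sequence of moves leaves a pebble
on the vertex $z$. The \emph{pebbling number} $\pi(G)$ is one more than the
largest number of pebbles in a configuration that is $z$-unsolvable for some
$z$. Single pebbles on $n-1$ vertices allow no move, so $\pi(G)\ge n$. When
equality holds, $G$ is \emph{Class 0}.

How sparse can a Class 0 graph be? Clarke, Hochberg, and Hurlbert~\cite{clarke}
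observed that it has no cut-vertex. Blasiak et al.\ obtained the lower bound
$\lfloor 3n/2\rfloor$ on its number of edges, and conjectured that this is tight
up to an additive constant (see \cite[Section~4.1]{cpxy}). Cranston, Postle,
Xue, and Yerger~\cite{cpxy} refuted the conjecture by proving that
\[
e(G)\ge \tfrac53n-\tfrac{11}3
\]
for every Class 0 graph $G$. They state this as a theorem on graphs of diameter
at least 3, and they treat diameter 2 separately, obtaining there the sharp
bound $2n-5$. Adauto, de Figueiredo, Hurlbert, and Sasaki~\cite{snarks} later
used the displayed bound to show that no snark with more than 22 vertices is
Class 0. We know of no proof of it other than the original one.

That proof has three discharging arguments. The hardest handles minimum
degree~2, and it requires a structural analysis of the subgraph induced by
certain vertices of degree 4. Our proof instead writes $3e(G)$ as $2e(G)+e(G)$
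and estimates the two terms separately. A degree count around a small ball gives
$e(G)\ge 2n$ up to an error term. A trivial bound, from connectivity or from the
minimum degree, then gains exactly what the count loses. The diameter plays no
role.

Several ingredients come from~\cite{cpxy}. Our pebbling configuration is the one
in their Small Neighborhood Lemma (see also \cite[Lemma~1]{snarks}), with an
arbitrary vertex cut in place of a neighborhood. We verify it by a truncated
form of the standard weight argument (see \cite[Section~2.1]{snarks}). Our degree
count extends one that they use for diameter 2. Like them, we exploit the fact
that vertices of degree 2 cannot be far apart, and for minimum degree 3 we ask
whether some vertex has a small second neighborhood. What is new is the pairing
of inequalities described above, which replaces the two discharging arguments
on distance layers and the structural analysis.

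Section~\ref{sec:prelims} contains all of the pebbling that we need. In
Section~\ref{sec:class0} we count edges and prove the bound, as
Theorem~\ref{thm:main}; no outside result is used up to that point. We close by
improving the additive constant.

\section{Pebbling Preliminaries}
\label{sec:prelims}

We write $d(x)$ for the degree of $x$, and $\delta(G)$ for the minimum degree. A
vertex of degree $i$ is an \emph{$i$-vertex}. The open and closed neighborhoods
of $x$ are $N(x)$ and $N[x]$. The \emph{ball} $N_k[r]$ consists of the vertices
at distance at most $k$ from $r$.

\begin{lem}[Ball and Cut Lemma]
\label{lem:ballcut}
Let $G$ be Class 0, and let $S=N_k[r]$ for some vertex $r$ and integer $k\ge0$.
If $X\subseteq V(G)\setminus S$ and $G-X$ is disconnected, then
$|S|+|X|\ge 2^{k+2}-1$.
\end{lem}

\begin{proof}
Choose $z$ in a component of $G-X$ that does not contain $r$; note that
$z\notin S$. Put $2^{k+2}-1$ pebbles on $r$, none on the rest of
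$S\cup X\cup\{z\}$, and one on every other vertex. We show that this
configuration is $z$-unsolvable. As $G$ is Class 0, it follows that
$(2^{k+2}-1)+(n-|S|-|X|-1)\le n-1$, which is the desired inequality.

Give each pebble on a vertex $x$ the weight $w(x)=2^{\min\{\dist(r,x),\,k+1\}}$,
except that on each vertex outside $S\cup X$ the first pebble weighs nothing.
The total weight starts at $2^{k+2}-1$. A move from $x$ to $y$ adds weight at
most $w(y)$. If $x\in S$, it removes weight $2w(x)\ge w(y)$. If $x\notin S$, it
removes weight at least $w(x)=2^{k+1}\ge w(y)$. So the total never increases.
Two pebbles on a vertex of $X$ would weigh $2^{k+2}$, so no move is ever made
from $X$. Hence no pebble enters the component of $G-X$ containing $z$. This
component starts with at most one pebble per vertex, so $z$ stays empty.
\end{proof}

Call a ball $N_k[r]$ \emph{small} if it has at most $2^{k+2}-5$ vertices. We
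will meet two kinds of small ball: $N[r]$ where $r$ is a 2-vertex, and $N_2[r]$
where $|N_2[r]|\le 11$.

\begin{cor}
\label{cor:pebbling}
Let $G$ be Class 0.
\begin{enumerate}
\item[(a)] $G$ has no cut-vertex. In particular, $\delta(G)\ge2$ if $n\ge3$.
\item[(b)] If $S$ is a small ball and $N[x]\cap S=\emptyset$, then $d(x)\ge4$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), if $c$ were a cut-vertex, then Lemma~\ref{lem:ballcut} with $k=0$,
$X=\{c\}$, and any $r\ne c$ would give $2\ge3$. For (b), apply
Lemma~\ref{lem:ballcut} with $X=N(x)$.
\end{proof}

\section{Class 0 Graphs}
\label{sec:class0}

\subsection{Counting around a small ball}

Given a ball $S$, call a vertex \emph{thin} if it lies outside $S$, has degree
2, and has exactly one neighbor in $S$. The next lemma drives both cases of the
proof.

\begin{lem}[Counting Lemma]
\label{lem:count}
Let $G$ be Class 0 with $\delta(G)\ge2$. If $S$ is a small ball and there are
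$t$ thin vertices, then
\[
2e(G)\ge 4n-2|S|-2-t.
\]
\end{lem}

\begin{proof}
For $x\notin S$, let $f(x)=d(x)+|N(x)\cap S|$. Then $f(x)=3$ if $x$ is thin.
Otherwise $f(x)\ge4$; this is clear when $x$ has a neighbor in $S$, and it is
Corollary~\ref{cor:pebbling}(b) when $x$ has none. Each edge not contained in
$S$ contributes exactly 2 to $\sum_{x\notin S}f(x)$. Since a ball induces a
connected subgraph,
\[
2e(G)=2e(G[S])+\sum_{x\notin S}f(x)\ge 2(|S|-1)+4(n-|S|)-t.\qedhere
\]
\end{proof}

\subsection{The edge bound}

We begin with minimum degree 2. Here each thin vertex costs 1 in the Counting
Lemma, but also supplies an edge that is essentially not needed for
connectivity.

\begin{lem}
\label{lem:delta2}
If $G$ is Class 0 and $\delta(G)=2$, then $3e(G)\ge 5n-10$.
\end{lem}

\begin{proof}
Let $r$ be a 2-vertex, with neighbors $a$ and $b$. Let $S=\{r,a,b\}$, and let
$t$ be the number of thin vertices. The Counting Lemma gives
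$2e(G)\ge 4n-8-t$. So it suffices to show that $e(G)\ge n-2+t$.

Delete the $t$ edges that join thin vertices to $\{a,b\}$. We claim that the
remaining graph has at most two components, and hence at least $n-2$ edges, as
required. One component contains $S$. Suppose there are two others, $C$ and
$C'$. Every edge of $G$ that leaves one of these joins a thin vertex in it to
$a$ or $b$. Since neither $a$ nor $b$ is a cut-vertex, $C$ contains a thin
neighbor $x$ of $a$, and $C'$ contains a thin neighbor $y$ of $b$. Now in $G$
the sets $N[x]\subseteq V(C)\cup\{a\}$ and $N[y]\subseteq V(C')\cup\{b\}$ are
disjoint. But $N[x]$ is a small ball and $d(y)=2$, contrary to
Corollary~\ref{cor:pebbling}(b).
\end{proof}

We can now prove the theorem of Cranston, Postle, Xue, and Yerger, for graphs of
every diameter.

\begin{thm}
\label{thm:main}
Every Class 0 graph $G$ on $n$ vertices satisfies
$e(G)\ge\frac53n-\frac{11}3$.
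\end{thm}

\begin{proof}
The bound is negative for $n\le2$. So by Corollary~\ref{cor:pebbling}(a) and
Lemma~\ref{lem:delta2}, we may assume that $\delta(G)\ge3$. Call a 3-vertex
\emph{light} if the degrees of its neighbors sum to at most 10.

Suppose that $r$ is light, and let $\sigma$ be this sum. The ball $S=N_2[r]$ has
at most $\sigma+1\le11$ vertices, so it is small. No vertex is thin, so the
Counting Lemma gives
\begin{equation}
\label{eq:one}
e(G)\ge 2n-2-\sigma.
\end{equation}
The $n-3$ vertices outside $N(r)$ have degree at least 3, so
\begin{equation}
\label{eq:two}
2e(G)\ge 3n-9+\sigma.
\end{equation}
Adding \eqref{eq:one} and \eqref{eq:two} gives $3e(G)\ge5n-11$.

If no vertex is light, then we count as in Claim~1 of \cite[Section~4.2]{cpxy}.
Every 3-vertex is adjacent to two 4-vertices or to a vertex of degree at least
5. Writing $n_i$ for the number of $i$-vertices, we get
\[
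n_3\le 2n_4+\sum_{i\ge5}i\,n_i\le\sum_{i\ge4}(3i-10)n_i .
\]
Thus $6e(G)-10n=\sum_{i\ge3}(3i-10)n_i\ge0$, that is, $3e(G)\ge5n$.
\end{proof}

\subsection{The additive constant}

The proof above is short enough that we can trace the case of equality. For this
we use one outside result. Hoffman and Singleton~\cite{hs} proved that no
3-regular graph of diameter 3 attains the Moore bound of $1+3+6+12=22$ vertices.

\begin{prop}
\label{prop:constant}
Every Class 0 graph $G$ on $n$ vertices satisfies
$e(G)\ge\frac53n-\frac{10}3$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main}, we need only exclude $3e(G)=5n-11$. In that case,
Lemma~\ref{lem:delta2} and the proof of the theorem show that $\delta(G)=3$,
that $G$ has a light vertex, and that \eqref{eq:one} and \eqref{eq:two} are
equalities for every light vertex $r$. Hence $n=3\sigma-5$, where
$\sigma\in\{9,10\}$, and all vertices outside $N(r)$ have degree 3.

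If $\sigma=10$, then $n=25$ and all vertices have degree 3, except for one
4-vertex $v$. Any vertex outside $N[v]$ is then light with $\sigma=9$, which
forces $n=22$, a contradiction. So $\sigma=9$, and $G$ is 3-regular with 22
vertices. Now every ball of radius 2 is small, so
Corollary~\ref{cor:pebbling}(b) shows that $G$ has diameter at most 3. The
diameter is exactly 3, since $n>10$. This contradicts the theorem of Hoffman and
Singleton.
\end{proof}

The 5-cycle is Class 0~\cite{pachter}, and it attains the bound in
Proposition~\ref{prop:constant}. So the constant $\frac{10}3$ cannot be lowered
in a bound valid for all Class 0 graphs. We do not know whether the coefficient
$\frac53$ is best possible for large $n$.

\end{document}
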